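\documentclass[a4paper]{scrartcl}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\newcommand{\p}{\phi}
\newcommand{\po}{{\phi^\circ}}
\newcommand{\pso}{{\psi^\circ}}
\newcommand{\Om}{\Omega}
\newcommand{\Hs}{\mathcal{H}}
\def\Div{\textup{div}\,}
\def\e{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A direct convergence proof for the anisotropic and crystalline flow of mean-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of a theorem of Chambolle and Novaga: for a strongly outward minimizing initial set, the arrival time functions of the Almgren--Taylor--Wang scheme converge, uniformly and strictly in $BV$, to the arrival time of the anisotropic or crystalline mean curvature flow. The uniqueness theory for the limit flow is replaced by a short induction, which compares two discrete evolutions with different time steps. The argument covers all anisotropies and mobilities, and gives an error bound of order $h^{1/4}$.
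\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns sets $E(t)\subset\R^N$ of positive anisotropic mean curvature which move with outer normal velocity
\begin{equation}\label{eq:MCF}
V=-\psi(\nu_{E(t)})\,\kappa^\p_{E(t)}.
\end{equation}
The anisotropy $\p$ and the mobility $\psi$ are convex, positively one-homogeneous, and positive away from the origin. They need not be smooth or even. The curvature $\kappa_E^\p$ is the first variation of
\[
P_\p(E)=\int_{\partial^*E}\p(\nu_E)\,d\Hs^{N-1}.
\]
In the scheme of Almgren, Taylor and Wang~\cite{ATW} and of Luckhaus and Sturzenhecker~\cite{LS}, a time step of length $h$ replaces a set $E$ with a solution $T_hE$ of
\begin{equation}\label{eq:ATW}
\min_F\ P_\p(F)+\frac1h\int_F d_E\,dx,
\end{equation}
where, $\pso$ being the polar of $\psi$,
\begin{equation}\label{eq:dist}
d_E(x):=\inf_{y\in E}\pso(x-y)-\rho_E(x),\qquad \rho_E(x):=\inf_{y\notin E}\pso(y-x).
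\end{equation}

De Philippis and Laux~\cite{DPL} showed that, in the isotropic case and for strictly mean-convex data, no time-integrated perimeter is lost as $h\to0$. Chambolle and Novaga \cite[Theorem~3.1]{CN} treated arbitrary $\p,\psi$ and strongly outward minimizing data. They proved that the discrete arrival times have a unique limit, that this limit describes a solution of~\eqref{eq:MCF}, and that the anisotropic total variations converge. They deduce the first two assertions from the general convergence theorem of \cite{CMP,CMNP}. That theorem rests on a parabolic comparison principle for weak flows and, for general mobilities, on a stability analysis of the scheme by means of density estimates and barriers.

Here we prove the theorem of Chambolle and Novaga by showing directly that the discrete arrival times form a Cauchy family. Take the $m$-th set of one discrete evolution, and translate it until it sticks out of the $n$-th set of another. Somewhere in the part that sticks out, the first set has the larger curvature, so it has moved at least as fast during its last step. This bounds the gap between the two sets in terms of the gaps at $(m-1,n)$ and $(m,n-1)$, and an induction concludes (Proposition~\ref{prop:main}). No regularity of the sets is needed. The same induction gives the stability with respect to the mobility, as well as a rate of convergence, which the original proof does not provide. We also give a proof in a few lines that the scheme preserves strong outward minimality, in place of the calibration and covering arguments of~\cite{CN}.

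The induction on two indices is modelled on the method of Crandall and Liggett~\cite{CL} and Kobayashi~\cite{Ko} for nonlinear semigroups. Translations are used in \cite{DPL,CN} to compare consecutive sets of one evolution. The stability of outward minimality under intersections is well known (see for instance~\cite{CeN}), and an earlier proof of the preservation result without calibrations is due to Bellettini and Kholmatov \cite[Proposition~5.3]{BK}. Two remaining steps follow known arguments, which we give in full: the convergence of the perimeters is obtained as in~\cite{DPL}, and the passage to the limit in the Euler--Lagrange equation as in \cite{CMP,CMNP}. We use freely the basic facts on sets of finite perimeter~\cite{Maggi}.

\smallskip

In Section~\ref{sec:def} we study one step of the scheme and recall the notion of solution. Section~\ref{sec:arrival} contains the comparison of two discrete evolutions and the main theorem. In Section~\ref{sec:limit} we check that the limit solves~\eqref{eq:MCF}, using the Euler--Lagrange equation derived in Appendix~\ref{sec:EL}.

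\section{Preliminary definitions}\label{sec:def}

We let $W:=\{\po<1\}$ be the Wulff shape. We fix $L$ such that $L^{-1}\p\le\psi\le L\p$, so that the same bounds hold for the polars, and we set $K:=L+N$. The perimeter $P_\p$ is lower semicontinuous in $L^1$ and satisfies
\begin{equation}\label{eq:sub}
P_\p(A\cap B)+P_\p(A\cup B)\le P_\p(A)+P_\p(B).
\end{equation}
The initial set and all minimizers are identified with their points of density one. For such sets, $|A\setminus B|=0$ implies $A\subset B$.

\subsection{Outward minimizing sets}

\begin{definition}
Let $\Om\subset\R^N$ be open, $\delta>0$, and $J(F):=P_\p(F)-\delta|F|$. A set of finite perimeter $E\subset\subset\Om$ is \emph{strongly outward minimizing} if
\[
J(F\cap E)\le J(F)\qquad\text{for all }F\subset\subset\Om. \tag{$MC_\delta$}
\]
\end{definition}

Such a set is open. Indeed, let $x\in E$ and $m(r):=|B(x,r)\setminus E|$. The choice $F=E\cup B(x,r)$ and the isoperimetric inequality give $m^{1-1/N}\le Cm'$ for a.e.\ small $r$. If $m(r)$ were positive for all $r>0$ we would get $m(r)\ge cr^N$, which is impossible at a point of density one.

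From now on, $E^0\subset\subset\Om$ is a fixed nonempty set satisfying $(MC_\delta)$.

\subsection{The discrete scheme}

By the triangle inequality, the functions in~\eqref{eq:dist} satisfy
\begin{equation}\label{eq:lip}
d_E(x+\tau)\le d_E(x)+\pso(\tau),\qquad \rho_E(x+\tau)\ge\rho_E(x)-\pso(\tau).
\end{equation}
If $f$ is continuous and tends to $+\infty$ at infinity, the functional $P_\p(F)+\int_Ff\,dx$ has minimizers by the direct method, and we call them \emph{$f$-minimizers}. For $E$ bounded and nonempty, $T_hE$ denotes an arbitrary $(d_E/h)$-minimizer. We set $T_h\emptyset:=\emptyset$. The following two properties are standard.

\begin{lemma}\label{lem:basic}
Let $A$ be an $f$-minimizer.
\begin{itemize}
\item[(i)] If $f<-N/r$ in $y+rW$, then $y+rW\subset A$. If $f>N/r$ in $y-rW$, then $y-rW$ does not meet $A$. In particular, $A$ is bounded.
\item[(ii)] If $B$ is an $\tilde f$-minimizer and $A+\tau\not\subset B$, there is $x\in A$ such that $x+\tau\notin B$ and $f(x)\le\tilde f(x+\tau)$.
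\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S:=y+rW$. The divergence theorem for the field $(x-y)/r$ gives $P_\p(F)\ge\frac Nr|F|$ for $F\subset S$, with equality for $F=S$. By minimality and~\eqref{eq:sub},
\[
-\int_{S\setminus A}f\,dx\le P_\p(A\cup S)-P_\p(A)\le P_\p(S)-P_\p(A\cap S)\le\frac Nr|S\setminus A|,
\]
so that $|S\setminus A|=0$. The second assertion follows by the same computation for the complement of $A$, with $\p(-\,\cdot)$ and $-f$.

(ii) Translating $A$ and $f$, we may take $\tau=0$. Compare $A$ with $A\cap B$ and $B$ with $A\cup B$, and add the two inequalities. By~\eqref{eq:sub} we get $\int_{A\setminus B}(f-\tilde f)\,dx\le0$, while $|A\setminus B|>0$.
\end{proof}

By \eqref{eq:lip}, $d_E\le d_E(x)+L\sqrt h$ in $x+\sqrt h\,W$ and $d_E\ge d_E(x)-L\sqrt h$ in $x-\sqrt h\,W$. Hence (i), with $r=\sqrt h$, shows that for $s\in\R$ every $\big((d_E-s)/h\big)$-minimizer $F$ satisfies
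\begin{equation}\label{eq:sqrt}
\{d_E<s-K\sqrt h\}\subset F\subset\{d_E\le s+K\sqrt h\}.
\end{equation}

\subsection{Preservation of the outward minimality}

We always take $h$ so small that $\{d_{E^0}\le K\sqrt h+\delta h\}\subset\Om$.

\begin{lemma}\label{lem:pres}
If $E\subset E^0$ satisfies $(MC_\delta)$, then so does $T_hE$, and $\rho_E\ge\delta h$ in $T_hE$.
\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. Let $(\tau_i)$ be dense in $\{\pso<\delta h\}$, with $\tau_1=0$, and let $G$ be the set of points of density one of $\bigcap_i(E-\tau_i)$. By continuity, $|(G+\tau)\setminus E|=0$ whenever $\pso(\tau)<\delta h$, so that $G\subset\{\rho_E\ge\delta h\}$. The opposite inclusion clearly holds up to a null set.

If $F\subset E$, then $F+\tau_i\subset\subset\Om$, and $(MC_\delta)$ gives $J(F\cap(E-\tau_i))\le J(F)$. Intersecting successively with $E,\,E-\tau_2,\,E-\tau_3,\dots$ and using the lower semicontinuity, we find
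\begin{equation}\label{eq:G}
J(F\cap G)\le J(F)\qquad\text{for all }F\subset\subset\Om.
\end{equation}
The set $A:=T_hE$ is compactly contained in $\Om$ by~\eqref{eq:sqrt}. By \eqref{eq:G} and its minimality,
\[
\delta|A\setminus G|\le P_\p(A)-P_\p(A\cap G)\le-\frac1h\int_{A\setminus G}d_E\,dx .
\]
Since $-d_E<\delta h$ a.e.\ outside $G$, it follows that $A\subset G$. Finally, let $F\subset\subset\Om$ and $H:=F\cap G$. By \eqref{eq:sub} and the minimality of $A$,
\[
P_\p(H\cap A)-P_\p(H)\le P_\p(A)-P_\p(A\cup H)\le\frac1h\int_{H\setminus A}d_E\,dx\le-\delta|H\setminus A|.
\]
Therefore $J(F\cap A)=J(H\cap A)\le J(H)\le J(F)$.
\end{proof}

\subsection{Weak solutions}

We recall the notion of solution of~\cite{CMNP}, with the signs needed when $\p,\psi$ are not even. It is used only in Section~\ref{sec:limit}.

Let $\mathcal E\subset\R^N\times[0,\infty)$ be closed, with sections $\mathcal E(t)$ and extinction time $T^*\le\infty$, and let $D(x,t):=\inf_{y\in\mathcal E(t)}\pso(x-y)$. Then $\mathcal E$ is a \emph{superflow} if:
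\begin{itemize}
\item[(a)] $t\mapsto\mathcal E(t)$ is left-continuous in the Kuratowski sense, and stays empty once it is empty;
\item[(b)] there is a bounded field $z$, with $z\in\partial\p(\nabla D)$ a.e., such that $\partial_tD\ge\Div z$ in the sense of distributions in $(\R^N\times(0,T^*))\setminus\mathcal E$. In this set $\Div z$ is a Radon measure, whose positive part belongs to $L^\infty(\{D\ge r\})$ for every $r>0$.
\end{itemize}
A relatively open set is a \emph{subflow} if its complement is a superflow for $\p(-\,\cdot)$ and $\psi(-\,\cdot)$. The mobility is \emph{$\p$-regular} if $\psi-\e_0\p$ is convex for some $\e_0>0$.

\begin{definition}\label{def:sol}
For $\p$-regular $\psi$, a continuous function $U(x,t)$ is a \emph{level set solution} if $\{U\le\ell\}$ is a superflow and $\{U<\ell\}$ is a subflow for a.e.\ $\ell\in\R$. For general $\psi$, we require that $U$ be a uniform limit of level set solutions $U_j$ with $\p$-regular mobilities $\psi_j\to\psi$. In both cases, $t\mapsto\{U(\cdot,t)<0\}$ is a \emph{solution of~\eqref{eq:MCF} starting from} $\{U(\cdot,0)<0\}$.
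\end{definition}

\begin{remark}
In \cite[Section 5]{CMNP}, the approximating functions are taken to be the level set solutions with the fixed datum $U(\cdot,0)$. That wording presupposes that, for a $\p$-regular mobility, each uniformly continuous datum has exactly one level set solution, which depends monotonically on it \cite[Section~4]{CMNP}. Since constants can be added to solutions, resetting the datum of $U_j$ then changes $U_j$ by at most $\|U_j-U\|_\infty$. So a uniformly continuous solution in the sense above is also one in that wording. This remark only reconciles the two wordings, and is not used below.
\end{remark}

\section{The arrival time function}\label{sec:arrival}

Let $E_0:=E^0$ and $E_{n+1}:=T_hE_n$, with any choice of minimizers. By Lemma~\ref{lem:pres}, these sets decrease, they all satisfy $(MC_\delta)$, and $E_{n+1}+\{\pso<\delta h\}\subset E_n$. Iterating,
\begin{equation}\label{eq:gap}
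\rho_{E_n}\ge\delta mh\quad\text{in }E_{n+m}.
\end{equation}
The \emph{discrete arrival time} is $u_h:=h\sum_{n\ge0}\chi_{E_n}$, so that $\{u_h>t\}=E_{[t/h]}$ for $t\ge0$. It vanishes outside $E^0$, and \eqref{eq:gap} gives
\begin{equation}\label{eq:uhlip}
u_h(x)-u_h(y)\le h+\frac{\pso(y-x)}\delta .
\end{equation}
In particular, the functions $u_h$ are uniformly bounded. The next estimate is the main point of the paper. Constants $C$ depend neither on the time steps nor on the choice of the minimizers.

\begin{proposition}\label{prop:main}
Let $\tilde\psi\le\psi$ be a second mobility, and let $\tilde u_k$ be a discrete arrival time of $E^0$ with mobility $\tilde\psi$ and time step $k$. If $k$ is small enough and $h\le2k$, then
\[
u_h\le\tilde u_k+Ck^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $(A_m)$ and $(B_n)$ be the discrete evolutions which define $u_h$ and $\tilde u_k$. We write $\tilde d,\tilde\rho$ for the distances associated with $\tilde\psi$, so that $\tilde\rho\ge\rho$, and we choose $L$, hence $K$, suitable for both mobilities. Set
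\[
a:=k^{1/4},\qquad\lambda:=e^{4Ka},\qquad g(s):=a\big(1-e^{-Ks/a^3}\big),
\]
with $k$ so small that $\lambda\le2$. The function $g$ is increasing and concave. Since $h+\lambda k\le4a^4$, it satisfies
\begin{equation}\label{eq:g}
g(0)=0,\qquad g<a,\qquad g'(0)=K/\sqrt k,\qquad\lambda g'(s+\lambda k)\ge g'(s-h).
\end{equation}
We claim that for all $m,n\ge0$
\begin{equation}\label{eq:claim}
\rho_{B_n}\ge g(s_{m,n})\quad\text{in }A_m,\qquad\text{where }s_{m,n}:=mh-\lambda nk-a/\delta .
\end{equation}
This is trivial if $s_{m,n}\le0$, and in particular if $m=0$. If $n=0$ and $s_{m,0}>0$, it follows from~\eqref{eq:gap}, because $g<a<\delta mh$.

Let now $m,n\ge1$ and $s:=s_{m,n}$. Suppose that \eqref{eq:claim} holds at $(m,n-1)$ and $(m-1,n)$, but fails at $(m,n)$. Then $A_m+\tau\not\subset B_n$ for some $\tau$ with $\pso(\tau)<g(s)$. The sets $A_{m-1}$ and $B_{n-1}$ are not empty, as both contain $A_m$ (the latter by the claim at $(m,n-1)$). So Lemma~\ref{lem:basic}(ii) gives $x\in A_m$ and $y=x+\tau\notin B_n$ with
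\begin{equation}\label{eq:speeds}
\frac1h\,d_{A_{m-1}}(x)\le\frac1k\,\tilde d_{B_{n-1}}(y).
\end{equation}
Consider the speed $v:=\tilde\rho_{B_{n-1}}(y)/k$. By \eqref{eq:lip}, the claim at $(m,n-1)$, and \eqref{eq:g},
\[
v\ge\frac{\rho_{B_{n-1}}(x)-\pso(\tau)}k>\frac{g(s+\lambda k)-g(s)}k\ge\lambda g'(s+\lambda k)\ge g'(s-h)>0 .
\]
Hence the right-hand side of \eqref{eq:speeds} equals $-v$, and $\rho_{A_{m-1}}(x)\ge hv$. On the other hand $y\notin B_n$, so that \eqref{eq:sqrt} gives $v\le K/\sqrt k=g'(0)$. Thus $g'(s-h)<g'(0)$, that is, $s>h$. By concavity,
\[
\pso(y-x)<g(s)\le hg'(s-h)+g(s-h)<\rho_{A_{m-1}}(x)+g(s-h).
\]
The last two terms are both positive, so some point $x'$ of the segment $[x,y]$ satisfies
\[
\pso(x'-x)<\rho_{A_{m-1}}(x)\qquad\text{and}\qquad\pso(y-x')<g(s-h).
\]
Then $x'\in A_{m-1}$ and $\rho_{B_n}(x')<g(s_{m-1,n})$, against the claim at $(m-1,n)$. This proves~\eqref{eq:claim}, by induction on $m+n$.

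Given $x\in E^0$, write $u_h(x)=(m+1)h$ and $\tilde u_k(x)=nk$. Then $x\in A_m\setminus B_n$, and \eqref{eq:claim} forces $s_{m,n}\le0$. This means that $u_h(x)\le\lambda\tilde u_k(x)+a/\delta+h$. The result follows, since $\lambda-1\le Ca$ and $\tilde u_k\le C$.
\end{proof}

We can now prove \cite[Theorem 3.1]{CN}, together with a rate. (There, the evolution is written in terms of the complements $\{u\le t\}$.)

\begin{theorem}\label{th:main}
Let $E^0\subset\subset\Om$ satisfy $(MC_\delta)$ for some $\delta>0$. There is a Lipschitz function $u$, independent of the choice of the minimizers in~\eqref{eq:ATW}, such that:
\begin{itemize}
\item[(i)] $\sup|u_h-u|\le Ch^{1/4}$ for all small $h$;
\item[(ii)] $\displaystyle\lim_{h\to0}\int_\Om\p(-Du_h)=\int_\Om\p(-Du)$;
\item[(iii)] $t\mapsto\{u>t\}$ is a solution of~\eqref{eq:MCF} starting from $E^0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i) and (ii)]
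Proposition~\ref{prop:main} with $\tilde\psi=\psi$, applied in both directions, gives $\sup|u_h-u_k|\le Ch^{1/4}$ for $h/2\le k\le h$. Summing over $h,h/2,h/4,\dots$, we get the same bound, with a larger $C$, for all $k\le h$ and all choices of minimizers. This proves (i). By~\eqref{eq:uhlip}, the limit satisfies $u(x)-u(y)\le\pso(y-x)/\delta$.

Let $\e:=\sup|u_h-u|$. For $t>0$ we have $\{u_h>t+\e\}\subset\{u>t\}\subset E^0$. As the sets $E_n$ satisfy $(MC_\delta)$, we get $P_\p(\{u_h>t+\e\})\le P_\p(\{u>t\})$, and also $P_\p(\{u_h>t\})\le P_\p(E^0)$. By the coarea formula,
\[
\int_\Om\p(-Du_h)=\int_0^\infty P_\p(\{u_h>t\})\,dt\le\e P_\p(E^0)+\int_\Om\p(-Du).
\]
Together with the lower semicontinuity of the total variation, this gives (ii).
\end{proof}

Part (iii) is proved in the next section.

\begin{remark}[Dependence on the mobility]\label{rem:mob}
Write $u^\psi$ for the limit in (i). The scheme with mobility $\beta\psi$ and step $h$ is the scheme with mobility $\psi$ and step $\beta h$, so that $u^{\beta\psi}=u^\psi/\beta$. Letting $h=k\to0$ in Proposition~\ref{prop:main}, we conclude that
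\[
\psi\le\psi'\le\beta\psi\qquad\Longrightarrow\qquad u^\psi/\beta\le u^{\psi'}\le u^\psi .
\]
\end{remark}

\section{The limit flow}\label{sec:limit}

\begin{lemma}\label{lem:nomin}
We have $\{u>0\}=E^0$, and $u$ has no local minimum in $E^0$.
\end{lemma}

\begin{proof}
Let $r>0$ and $\sigma:=NLh/r$. If $x+(R+\sigma)W\subset E$ with $R\ge r$, then $d_E/h<-N/r\le-N/R$ in $x+RW$, so that $x+RW\subset T_hE$ by Lemma~\ref{lem:basic}(i). Iterating $[r/\sigma]$ times, we see that
\[
x+2rW\subset E_n\qquad\Longrightarrow\qquad u_h(x)\ge nh+\frac{r^2}{NL}.
\]
With $n=0$, this shows that $u>0$ in the open set $E^0$. If $u\ge t>0$ in $x+2rW$, we may take $n=[t'/h]$ for any $t'\in(0,t)$ and $h$ small, and we obtain $u(x)\ge t+r^2/(NL)$.
\end{proof}

\begin{proposition}\label{prop:flow}
If $\psi$ is $\p$-regular, then $\mathcal A:=\{(x,t):0\le t<u(x)\}$ is a subflow and $\overline{\mathcal A}$ is a superflow.
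\end{proposition}

\begin{proof}
For $t>0$, the sections of $\overline{\mathcal A}$ and of the complement of $\mathcal A$ are $\{u\ge t\}$ and $\{u\le t\}$. The former is the intersection of the compact sets $\{u\ge s\}$, $0<s<t$. The latter is the closure of $\{u<t\}$, by Lemma~\ref{lem:nomin}. This gives (a).

For $0<t<T^*:=\max u$, let $d(\cdot,t):=d_{\{u>t\}}$ and $d_h(\cdot,t):=d_{\{u_h>t\}}$. The function $d$ is monotone in $t$ and uniformly Lipschitz in $x$. So $t\mapsto d(\cdot,t)$ is continuous, for the locally uniform convergence, at all but countably many times. At the continuity times we have $d(\cdot,t)=d_{\{u\ge t\}}$ and, by Theorem~\ref{th:main}(i), $d_h(\cdot,t)\to d(\cdot,t)$ locally uniformly.

Let $w_h(\cdot,t)$ and $z_h(\cdot,t)$ be given by Lemma~\ref{lem:EL} for the step from $\{u_h>t\}$ to $\{u_h>t+h\}$. On each compact subset of $\R^N\times(0,T^*)$, all these functions are defined and uniformly bounded for $h$ small. By Lemma~\ref{lem:EL}(i), $w_h(\cdot,t)\to d(\cdot,t)$ locally uniformly for a.e.~$t$. Along a subsequence, $z_h$ converges weakly-$*$ to a field $z$ with $\po(z)\le1$.

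Set $Q^+:=\{u(x)<t<T^*\}$ and $Q^-:=\{0<t<u(x)\}$. On compact subsets of these open sets and for $h$ small, $d_h$ is bounded away from zero, and Lemma~\ref{lem:EL} gives
\begin{equation}\label{eq:disc}
\begin{aligned}
\Div z_h&\le\frac{d_h(\cdot,t+h)-d_h(\cdot,t)}h\quad\text{and}\quad\Div z_h\le\frac N{\e_0d_h}&&\text{in }Q^+,\\
\Div z_h&\ge\frac{d_h(\cdot,t+h)-d_h(\cdot,t)}h\ge0&&\text{in }Q^-.
\end{aligned}
\end{equation}
In the limit we find, in the sense of distributions,
\[
\Div z\le\partial_td\quad\text{and}\quad\Div z\le\frac N{\e_0d}\quad\text{in }Q^+,\qquad\quad\Div z\ge\partial_td\ge0\quad\text{in }Q^-.
\]
In particular, $\Div z$ is a Radon measure in $Q^\pm$.

It remains to identify $z$. Let $0\le\eta\in C_c^\infty(Q^\pm)$. At each time, $\Div(\eta z_h)$ has zero integral, and by~\eqref{eq:disc} it is bounded on one side. Hence it is bounded in $L^1(\R^N)$, uniformly in $t$ and $h$. By dominated convergence in $t$,
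\[
\iint\eta\,z_h\cdot\nabla(w_h-d)=-\iint(w_h-d)\,\Div(\eta z_h)\longrightarrow0 .
\]
Since $z_h\cdot\nabla w_h=\p(\nabla w_h)$, we deduce that
\[
\iint\eta\,\p(\nabla d)\le\liminf_{h\to0}\iint\eta\,\p(\nabla w_h)=\iint\eta\,z\cdot\nabla d .
\]
As $\po(z)\le1$, this means that $z\in\partial\p(\nabla d)$ a.e.\ in $Q^\pm$. Moreover $z\in\partial\p(0)$ a.e. Thus (b) holds for $\overline{\mathcal A}$ with the pair $(d^+,z)$, and for the complement of $\mathcal A$ with the pair $(d^-,-z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Let $U(x,t):=\min\{t-u(x),0\}$. Then $\{U(\cdot,t)<0\}=\{u>t\}$, which is $E^0$ at $t=0$ by Lemma~\ref{lem:nomin}. For $\ell<0$, the sets $\{U\le\ell\}$ and $\{U<\ell\}$ are $\overline{\mathcal A}$ and $\mathcal A$, restarted at time $-\ell$. For $\ell>0$ they are the whole space. So $U$ is a level set solution if $\psi$ is $\p$-regular.

In general, the mobilities $\psi_j:=\psi+\p/j$ are $\p$-regular and $\psi\le\psi_j\le(1+L/j)\psi$. By Remark~\ref{rem:mob}, the level set solutions $\min\{t-u^{\psi_j}(x),0\}$ converge uniformly to $U$.
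\end{proof}

\appendix
\section{The Euler--Lagrange equation}\label{sec:EL}

The following description of one step of the scheme comes from \cite{Ch,CaCha}, see also \cite{CMP,CMNP}. We include a proof, which does not require $\p$ or $\psi$ to be even.

\begin{lemma}\label{lem:EL}
Let $E$ be bounded, with $T_hE\ne\emptyset$. There exist a Lipschitz function $w$ and a bounded field $z$ such that $z\in\partial\p(\nabla w)$ a.e., $h\,\Div z=w-d_E$, and:
\begin{itemize}
\item[(i)] $|w-d_E|\le K\sqrt h$;
\item[(ii)] $w\ge d_{T_hE}$ in $T_hE$, and $w\le d_{T_hE}$ outside $T_hE$;
\item[(iii)] if $\psi-\e_0\p$ is convex, then $\Div z\le N/(\e_0d_E)$ in $\{d_E>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $s\in\R$ choose a $\big((d_E-s)/h\big)$-minimizer $F_s$, with $F_0=T_hE$, and set $w(x):=\inf\{s:x\in F_s\}$. Then (i) follows from~\eqref{eq:sqrt}. By Lemma~\ref{lem:basic}(ii) and~\eqref{eq:lip}, $F_s+\tau\subset F_{s'}$ whenever $s'>s+\pso(\tau)$. Therefore
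\[
w(x+\tau)\le w(x)+\pso(\tau),\qquad\{w<s\}\subset F_s\subset\{w\le s\},
\]
and these two facts, with $s=0$, give (ii).

Given $\eta\in C_c^\infty(\R^N)$, we compare $F_s$ with $\{w+\eta<s\}$ and integrate in $s$. By the coarea formula,
\[
\int\Big(\p(\nabla w+\nabla\eta)-\p(\nabla w)+\frac{(w+\eta-d_E)^2-(w-d_E)^2}{2h}\Big)dx\ge0 .
\]
Replacing $\eta$ with $\theta\eta$ and letting $\theta\downarrow0$, we obtain
\[
\frac1h\int(d_E-w)\eta\,dx\le p(\nabla\eta),\qquad p(\xi):=\int\p'(\nabla w;\xi)\,dx,
\]
where $\p'$ is the one-sided directional derivative. The functional $p$ is sublinear and continuous on $L^1(\R^N;\R^N)$. By the Hahn--Banach theorem, there is $z\in L^\infty$ such that the left-hand side equals $\int z\cdot\nabla\eta\,dx$ for all $\eta$, and $\int z\cdot\xi\,dx\le p(\xi)$ for all $\xi\in L^1$. These two properties say that $h\,\Div z=w-d_E$ and that $z\in\partial\p(\nabla w)$ a.e.

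Finally, if $\psi-\e_0\p$ is convex, then $\{\pso\le1\}$ is the sum of $\e_0\overline W$ and a convex set. Let $R:=d_E(x)>0$. Since $\{d_E\le R\}=\overline E+\{\pso\le R\}$, there is $y$ with $x\in y+\e_0R\,\overline W\subset\{d_E\le R\}$. By Lemma~\ref{lem:basic}(i), $y+\e_0RW\subset F_s$ for all $s>R+Nh/(\e_0R)$. As $w$ is continuous, we get $w(x)\le R+Nh/(\e_0R)$, which is (iii).
\end{proof}

\end{document}
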